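\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}{Example}

\newcommand{\bfx}{\mathbf{x}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbK}{\mathbb{K}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\mcB}{\mathcal{B}}
\newcommand{\mcC}{\mathcal{C}}
\newcommand{\mcF}{\mathcal{F}}
\newcommand{\mcS}{\mathcal{S}}
\newcommand{\mcY}{\mathcal{Y}}
\newcommand{\mfm}{\mathfrak{m}}
\newcommand{\uG}{\overline{G}}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\up}{up}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Parking Function Ideals and Toppling Ideals of Digraphs]{Minimal Free Resolutions of Parking Function Ideals and Toppling Ideals of Directed Graphs}
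\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Postnikov and Shapiro asked for the minimal free resolution of the $G$-parking function ideal $M_G$ of a directed multigraph $G$. For undirected $G$, Manjunath, Schreyer, and Wilmes resolved both $M_G$ and the toppling ideal $I_G$, and found that the Betti numbers count acyclic orientations of contractions of $G$. We extend their theorem to $M_G$ for every digraph, and to the ideal $I_G$ of the Laplacian column lattice for every strongly connected digraph. Each acyclic orientation now contributes the homology of an explicit simplicial complex, which does not depend on the weights. For a class containing all undirected graphs, saturated digraphs, and tournaments, we evaluate this homology and obtain combinatorial minimal resolutions over the integers. No such answer exists in general: the minimal resolution of every squarefree monomial ideal occurs inside that of some $M_G$, and the Betti numbers depend on the characteristic even for Eulerian digraphs.
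\end{abstract}

\maketitle

\section{Introduction}

Fix a field $\bbK$ and put $R=\bbK[x_1,\dots,x_n]$, where $n\ge2$. A digraph $G$ on $[n]$ is given by weights $a_{ij}\in\bbN$ with $a_{ii}=0$. We call $i\to j$ an \emph{arc} if $a_{ij}>0$, and a \emph{one-way arc} if in addition $a_{ji}=0$. The underlying simple undirected graph is denoted by $\uG$, and the words ``edge,'' ``neighbor,'' and ``connected'' refer to it. The \textbf{$G$-parking function ideal} is
\[
M_G=\langle \bfx^{S\to\overline S}:\emptyset\ne S\subseteq[n-1]\rangle,
\qquad
\bfx^{S\to\overline S}=\prod_{i\in S}x_i^{\sum_{j\notin S}a_{ij}}.
\]
Let $G^+$ be obtained from $G$ by adding each missing arc $n\to i$ with weight one, so that $M_G=M_{G^+}$. If $G^+$ is not strongly connected, then the vertices with no directed path to $n$ form a set $S$ with $\bfx^{S\to\overline S}=1$, and $M_G=R$. Hence nothing is lost in the study of $M_G$ by assuming that $G$ is strongly connected.

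The Laplacian $\Lambda$ of $G$ acts by $(\Lambda z)_i=\sum_ja_{ij}(z_i-z_j)$. By the \textbf{toppling ideal} we mean the lattice ideal of its column lattice $L=\Lambda\bbZ^n$,
\[
I_G=\langle \bfx^u-\bfx^v:u,v\in\bbN^n,\ u-v\in L\rangle .
\]
This is the convention of \cite{OP}, and it places the binomials $\bfx^{S\to\overline S}-\bfx^{\overline S\to S}$ in $I_G$. If $G$ is Eulerian, its row lattice is the column lattice of the reversed digraph, so our results then cover both conventions.

Postnikov and Shapiro \cite{PS} resolved $M_G$ minimally when $G$ is \emph{saturated}, meaning that $a_{ij}>0$ for all $i\ne j$, and posed the problem for arbitrary digraphs. The undirected case was settled for both ideals by Manjunath, Schreyer, and Wilmes \cite{MSW}, and independently by Mohammadi and Shokrieh \cite{MoS1}. Building on \cite{MaS}, O'Carroll and Planas-Vilanova \cite{OP} gave a free resolution of $I_G$ for strongly connected $G$, which is minimal only when $G$ is saturated. Here we treat all strongly connected digraphs.

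We need some terminology to state the result. For a partition $\Pi$ of $[n]$ into connected blocks, let $G_\Pi$ be the digraph on the blocks with a single arc $U\to W$ whenever $U\ne W$ and $G$ has an arc from $U$ to $W$. As in \cite{MSW}, an \emph{$n$-acyclic partition} $\mcC$ is such a partition together with an acyclic orientation of the undirected graph $\overline{G_\Pi}$ whose only sink is the block containing $n$. We write $|\mcC|$ for the number of blocks, and $U\succ W$ if the edge $UW$ is oriented from $U$ to $W$. The orientation need not agree with the arcs. We call $\mcC$ \emph{strong} if every block induces a strongly connected subdigraph of $G$, and we let $\mcS(G)$ be the set of strong $n$-acyclic partitions.

A \emph{cycle} $Z$ of $G_\Pi$ is a nontrivial closed walk without repeated blocks or arcs, in which an arc may be traversed forwards or backwards. In particular, two opposite arcs form a cycle. Let $Z^+$ be the set of arcs that $Z$ traverses forwards, and let $\up(Z)\ge1$ be the number of steps of $Z$ that go against the orientation $\succ$. We define a simplicial complex on the arcs of $G_\Pi$ by
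\[
\Gamma_G(\mcC)=\bigl\{F:\ |F\cap Z^+|<\up(Z)\text{ for every cycle $Z$ with }\up(Z)<|Z^+|\bigr\}.
\]

\begin{theorem}[Betti Numbers of Digraphs]\label{thm:main}
Let $G$ be a strongly connected digraph. For every $k$,
\[
\beta_k(R/I_G)=\sum_{\mcC\in\mcS(G)}\dim_\bbK\widetilde H_{|\mcC|-k-2}(\Gamma_G(\mcC);\bbK)
\qquad\text{and}\qquad
\beta_k(R/M_G)=\beta_k(R/I_{G^+}).
\]
In particular, these numbers depend on the arcs of $G$ but not on their weights. If every chordless path of $\uG$ starting at $n$ is a directed path of $G$, then $\beta_k(R/M_G)=\beta_k(R/I_G)$.
\end{theorem}

The corresponding minimal free resolutions are given in Theorems~\ref{thm:IG} and~\ref{thm:MG}. Suppose that $G$ has no one-way arcs. Then every $n$-acyclic partition is strong, and every arc of $G_\Pi$ lies on a directed $2$-cycle $Z$, for which $\up(Z)=1$. Thus $\Gamma_G(\mcC)=\{\emptyset\}$, and $\mcC$ contributes exactly one syzygy, in homological degree $|\mcC|-1$. The condition on chordless paths also holds, so we recover \cite[Theorem 1.1]{MSW}. That condition cannot be dropped, even for Eulerian digraphs (Example~\ref{ex:MG}).

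For many digraphs the homology can be evaluated. Let $N[v]$ consist of $v$ and its neighbors, and call a digraph \textbf{nested} if $N[v]\subseteq N[u]$ for every one-way arc $u\to v$. Undirected graphs are nested. So is every digraph with $\uG$ complete, in particular every saturated digraph and every tournament. So is every digraph obtained by substituting such digraphs for the vertices of an undirected graph. Definition~\ref{def:weight} attaches to each $\mcC\in\mcS(G)$ a term $w_G(\mcC)\in\bbN[t]$ by a combinatorial rule that does not involve $\bbK$.

\begin{theorem}[Nested Digraphs]\label{thm:nested}
Let $G$ be strongly connected.
\begin{enumerate}
\item If $G$ is nested, then $\sum_k\beta_k(R/I_G)\,t^k=\sum_{\mcC\in\mcS(G)}w_G(\mcC)$.
\item If $G-n$ is nested, then $\sum_k\beta_k(R/M_G)\,t^k=\sum_{\mcC\in\mcS(G^+)}w_{G^+}(\mcC)$.
\end{enumerate}
In each case an explicit matching yields a complex over $\bbZ[x_1,\dots,x_n]$ that specializes to the minimal free resolution over every field.
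\end{theorem}

Our last theorem shows that homology cannot be removed from Theorem~\ref{thm:main}. After polarization, it says that the problem of Postnikov and Shapiro contains the problem of minimally resolving an arbitrary monomial ideal.

\begin{theorem}[Universality]\label{thm:univ}
Let $J$ be a proper ideal of $Q=\bbK[x_1,\dots,x_m]$ generated by $r\ge1$ squarefree monomials. There is a strongly connected digraph $G$ on $m+r+2$ vertices such that a minimal free resolution of $Q/J$ is formed by submatrices of the differentials in the multigraded minimal free resolution of $M_G$. For every prime $\ell$, there is an Eulerian digraph $G$ for which the Betti numbers of both $M_G$ and $I_G$ in characteristic $\ell$ differ from those in characteristic zero.
\end{theorem}

\subsubsection*{Overview of proof of Theorem~\ref{thm:main}.}
We label the cells of the periodic graphic arrangement of $\uG$ using only the arcs of $G$. The cells fall into half-open polytopes, called strata, which correspond up to translation to the elements of $\mcS(G)$ (Section~\ref{sec:prelim}). The labels define complexes $\mcF_1(G)$ and $\mcF_0(G)$. The constant part of $\mcF_1(G)$ splits over the strata, and we identify the homology of each summand with that of $\Gamma_G(\mcC)$ (Section~\ref{sec:IG}). Under the condition on chordless paths, $\mcF_0(G)$ has the same constant part (Section~\ref{sec:MG}). Finally, two convexity arguments show that the complexes resolve $R/I_G$ and $R/M_G$ (Section~\ref{sec:exact}). The other two theorems are proved in Sections~\ref{sec:nested} and~\ref{sec:univ}.

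\subsubsection*{Related results.}
The two cell complexes we start from were used for undirected graphs by Dochtermann and Sanyal \cite{DS} and by Mohammadi and Shokrieh \cite{MoS2}. The latter paper also works with one variable for each oriented edge. Karki \cite{Ka} recently extended the construction of \cite{DS} to undirected graphs with restricted firing.

Labeling a periodic arrangement by ceilings is the method of Hanlon, Hicks, and Lazarev \cite{HHL} for toric subvarieties; see also \cite{BCSY}. In that setting, Favero and Sapronov \cite{FS} expressed Betti numbers through the topology of the strata, and Han \cite{Han} minimized the resolution stratum by stratum. We use the same principle. What we add is its application to $M_G$ and $I_G$, the description of the strata and their homology in terms of $G$, the criterion for equal Betti numbers, and Theorems~\ref{thm:nested} and~\ref{thm:univ}. Minimal resolutions of arbitrary monomial and lattice ideals can also be built from splittings of their Koszul simplicial complexes \cite{EMO,LMO}, but those constructions do not describe the answer in terms of $G$. Further borrowed ideas are credited where they appear.

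\section{Preliminaries}\label{sec:prelim}

From now on $G$ is strongly connected. By the Perron--Frobenius theorem, $\ker\Lambda$ is spanned by $(1,\dots,1)$, and $\mu^T\Lambda=0$ for some positive integer vector $\mu$. Setting $\deg x_i=\mu_i$ gives a positive grading of $R$ that coarsens the grading by $\bbZ^n/L$. We put $\mfm=\langle x_1,\dots,x_n\rangle$.

The hyperplanes $p_i-p_j=k$, where $ij$ is an edge of $\uG$ and $k\in\bbZ$, subdivide $\{p\in\bbR^n:p_n=0\}$ into a polytopal complex $X$. Its cells are taken to be relatively open. The group $\bbZ^{n-1}$ of integer points acts freely on the cells by translation. The \emph{blocks} of a cell are the components of the graph on $[n]$ formed by the edges $ij$ with $p_i-p_j\in\bbZ$ on that cell. A cell with $k+1$ blocks has dimension $k$, and the vertices of $X$ are the integer points.

If $p$ is constant on a set $U$, we denote its value by $p_U$. An $n$-acyclic partition $\mcC$ defines the cell
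\[
\sigma_\mcC=\{p\in X:\ p\text{ is constant on blocks, and }0<p_U-p_W<1\text{ whenever }U\succ W\}.
\]
The next lemma is a known geometric form of \cite[Section 2]{MSW}; compare \cite{MoS2}.

\begin{lemma}\label{lem:cells}
The cells $\sigma_\mcC$ are exactly the cells that lie in the nonnegative orthant and have the origin in their closure. Every cell is a translate of exactly one of them.
\end{lemma}
\begin{proof}
The cells with the origin in their closure are given by the displayed formula with an arbitrary acyclic orientation. If the block of $n$ is the only sink, then every block has a $\succ$-path to it, so $p\ge0$ on the cell. If another block $U$ is a sink, a linear extension with $U$ lowest gives a point of the cell with $p_U<0$.

The closure of any cell is compact and closed under coordinatewise minimum, so it has a least point. This point is the unique minimizer of $\sum_ip_i$, hence a vertex. Exactly one translation moves it to the origin.
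\end{proof}

\subsection{Labels and Strata}

\begin{definition}{\rm({\bf Labels})}
For $p\in\bbR^n$, define integer vectors $c(p)$ and $D(p)$, indexed by the arcs and by the vertices of $G$ respectively, by
\[
c_{ij}(p)=\lceil p_i-p_j\rceil,\qquad D(p)_i=\sum_ja_{ij}\lceil p_i-p_j\rceil .
\]
\end{definition}

Both labels are constant on cells, and $D(p+z)=D(p)+\Lambda z$ for $z\in\bbZ^n$. Since arcs have positive weight, any cells $\tau\subseteq\overline\sigma$ satisfy
\begin{equation}\label{eq:mono}
c(\tau)\le c(\sigma),\qquad D(\tau)\le D(\sigma),\qquad D(\tau)=D(\sigma)\iff c(\tau)=c(\sigma).
\end{equation}

\begin{definition}{\rm({\bf Stratum})}
A \textbf{stratum} is a nonempty fiber of $c$ on $X$, that is, a nonempty set
\[
P=\{p\in X:\ c_{ij}-1<p_i-p_j\le c_{ij}\text{ for all arcs }i\to j\}
\]
with $c_{ij}\in\bbZ$. The arc $i\to j$ is \textbf{tight} at $p\in P$ if $p_i-p_j=c_{ij}$.
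\end{definition}

A stratum is a convex union of cells, and translations permute the strata freely. A cell of $P$ is determined by its tight arcs, which are the arcs inside its blocks.

\begin{lemma}\label{lem:strata}
Each stratum $P$ contains exactly one cell $\sigma$ whose blocks are all strongly connected, and $P\subseteq\overline\sigma$.
\end{lemma}
\begin{proof}
By convexity, there is a point $p\in P$ at which the only tight arcs are those tight on all of $P$. Its cell $\sigma$ satisfies $P\subseteq\overline\sigma$. Suppose that a block $U$ of $\sigma$ is not strongly connected. Then some nonempty $S\subsetneq U$ has no arc to $U\setminus S$, and, as $U$ is connected, some arc goes from $U\setminus S$ to $S$. Raise $p$ slightly on $S$ and subtract a constant to restore $p_n=0$. The new point lies in $P$, but that arc is no longer tight. This contradicts the choice of $p$.

If all arcs of a directed cycle are tight at one point of $P$, then their labels $c_{ij}$ sum to zero, which forces them to be tight on all of $P$. In a cell with strongly connected blocks, every tight arc lies on such a cycle. Hence $\sigma$ is the only such cell in $P$.
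\end{proof}

For $\mcC\in\mcS(G)$, let $P(\mcC)$ be the stratum containing $\sigma_\mcC$. By the two lemmas, these strata represent each translation class exactly once. For neighboring blocks $U$ and $W$, define the \emph{slack}
\[
s_{UW}(p)=p_W-p_U+\begin{cases}1&\text{if }U\succ W,\\0&\text{if }W\succ U.\end{cases}
\]
Then $s_{UW}+s_{WU}=1$, and
\begin{equation}\label{eq:P}
P(\mcC)=\{p\in X\text{ constant on blocks}:\ 0\le s_e(p)<1\text{ for all arcs $e$ of }G_\Pi\}.
\end{equation}
The arcs of $G$ represented by $e$ are tight exactly when $s_e=0$, and we then call $e$ tight as well.

\begin{example}\label{ex:run}
Let $G$ be the Eulerian digraph on three vertices with $a_{12}=a_{13}=a_{23}=1$, $a_{21}=a_{32}=2$, and $a_{31}=0$. Listing blocks from lowest to highest, its $3$-acyclic partitions are
\[
123;\qquad 23|1,\quad 13|2,\quad 3|12;\qquad 3|2|1,\quad 3|1|2 .
\]
All but $13|2$ are strong. The stratum $P(3|2|1)$ is the half-open triangle $0<p_2<p_1\le1$, which contains a translate of $\sigma_{13|2}$. The other four strata are single cells.
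\end{example}

\section{Minimal free resolution of $I_G$}\label{sec:IG}

Orient the cells of $X$ in a translation invariant way, and let $\sign(\sigma,\tau)$ denote the incidence signs. Let $F_k$ be the free $R$-module on the translation classes $[\sigma]$ of $k$-cells, with $[\sigma]$ in degree $D(\sigma)+L$. We define $\mcF_1(G)$ to be the sequence $F_{n-1}\to\dots\to F_0=R$ with maps
\begin{equation}\label{eq:delta}
\delta_1[\sigma]=\sum_{\tau\text{ facet of }\sigma}\sign(\sigma,\tau)\,\bfx^{D(\sigma)-D(\tau)}\,[\tau].
\end{equation}
Proposition~\ref{prop:exact1} will show that it is a free resolution of $R/I_G$. In this section we find and remove its nonminimal part.

For a stratum $P$, let $C(P)$ be the complex of $\bbK$-vector spaces spanned by the cells of $P$, whose differential $\partial$ is the cellular boundary with all cells outside $P$ omitted. By \eqref{eq:mono}, a term of \eqref{eq:delta} is constant exactly when $\tau$ and $\sigma$ lie in the same stratum. Therefore
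\begin{equation}\label{eq:split}
\mcF_1(G)\otimes_R R/\mfm\;\cong\bigoplus_{\mcC\in\mcS(G)}C(P(\mcC)).
\end{equation}

\begin{lemma}\label{lem:tight}
Let $\mcC\in\mcS(G)$. A set $F$ of arcs of $G_\Pi$ belongs to $\Gamma_G(\mcC)$ if and only if there is a point of $P(\mcC)$ at which all arcs of $F$ are tight.
\end{lemma}
\begin{proof}
Let $Z$ be a cycle with backward arcs $Z^-$. The slacks of the steps of $Z$ add up to the number $|Z^+|+|Z^-|-\up(Z)$ of steps that follow $\succ$. A step backwards along $e$ has slack $1-s_e$. Hence
\begin{equation}\label{eq:cycle}
\sum_{e\in Z^+}s_e-\sum_{e\in Z^-}s_e=|Z^+|-\up(Z)
\end{equation}
identically in $p$. Suppose that $F$ is tight at $p\in P(\mcC)$ and that $\up(Z)<|Z^+|$. Then
\[
0<|Z^+|-\up(Z)\le\sum_{e\in Z^+\setminus F}s_e(p)<|Z^+\setminus F|,
\]
so $|F\cap Z^+|<\up(Z)$.

Conversely, let $F\in\Gamma_G(\mcC)$. Put $h_e=0$ for $e\in F$ and $h_e=1-1/n$ otherwise. By \eqref{eq:P}, it suffices to solve the system $0\le s_e(p)\le h_e$. This is a system of upper bounds on differences of coordinates, and such a system is solvable if and only if the bounds have nonnegative sum around every cycle. By \eqref{eq:cycle}, the condition for $Z$ reads
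\[
|Z^+|-\up(Z)\le(1-1/n)\,|Z^+\setminus F|.
\]
This is clear if the left side is not positive. Otherwise the left side is at most $|Z^+\setminus F|-1$ because $F\in\Gamma_G(\mcC)$, and the condition follows from $|Z^+|\le n$.
\end{proof}

\begin{proposition}\label{prop:homology}
For $\mcC\in\mcS(G)$, we have $H_k(C(P(\mcC)))\cong\widetilde H^{|\mcC|-k-2}(\Gamma_G(\mcC);\bbK)$.
\end{proposition}
\begin{proof}
Write $P=P(\mcC)$, $\sigma=\sigma_\mcC$, and $d=|\mcC|-1$. By Lemma~\ref{lem:strata} and \eqref{eq:mono}, the cells of $P$ form an upward closed set of nonempty faces of the $d$-polytope $\overline\sigma$. Under polarity they correspond to a subcomplex $\Gamma^*$ of the boundary of the polar polytope. A $k$-cell corresponds to a face of dimension $d-k-1$, and $\sigma$ corresponds to the empty face. Thus $C(P)$ is the augmented cellular cochain complex of $\Gamma^*$, and $H_k(C(P))\cong\widetilde H^{d-k-1}(\Gamma^*;\bbK)$.

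The barycentric subdivision of $\Gamma^*$ is the order complex of the poset $\Omega$ of cells of $P$ other than $\sigma$. For an arc $e$ of $G_\Pi$, let $\Omega_e\subseteq\Omega$ consist of the cells on which $e$ is tight. These sets are downward closed and cover $\Omega$, so their order complexes cover that of $\Omega$. A nonempty intersection $\bigcap_{e\in F}\Omega_e$ has a greatest element, namely the relative interior of the face of $\overline\sigma$ defined by $s_e=0$ for $e\in F$. It is therefore contractible. By Lemma~\ref{lem:tight}, the nerve of this cover is $\Gamma_G(\mcC)$, and the nerve theorem gives $\Gamma^*\simeq\Gamma_G(\mcC)$.
\end{proof}

We now cancel the constant part of $\delta_1$. The following choice plays the role of the hedges of \cite{EMO,Han}.

\begin{definition}{\rm({\bf Pivot System})}
A \textbf{pivot system} declares each cell of each $P(\mcC)$ to be \emph{upper}, \emph{lower}, or \emph{critical}, in such a way that, for all $\mcC\in\mcS(G)$ and all $k$:
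\begin{enumerate}
\item the submatrix of $\partial$ from the upper $k$-cells to the lower $(k-1)$-cells of $P(\mcC)$ is square and invertible;
\item $P(\mcC)$ has exactly $\dim H_k(C(P(\mcC)))$ critical $k$-cells.
\end{enumerate}
\end{definition}

Pivot systems exist. Choose as upper cells any cells whose boundaries form a basis of the image of $\partial$. No nonzero element of $\ker\partial$ is supported on upper cells, so the image of $\partial$ projects injectively to the span of the remaining cells. Among those, choose the lower cells so that the projection to their span is bijective. Condition (2) follows by counting dimensions. The weights of $G$ play no part in these choices.

Given a pivot system, write $F_k=F_k^{\rm u}\oplus F_k^{\rm l}\oplus F_k^{\rm c}$. Denote by $\delta^{\rm lu}$ the component of a differential $\delta$ from $F^{\rm u}$ to $F^{\rm l}$, and similarly for the other components. We recall the standard cancellation lemma.

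\begin{lemma}\label{lem:cancel}
Let $(F,\delta)$ be any chain complex with such a decomposition. If each map $\delta^{\rm lu}:F_k^{\rm u}\to F_{k-1}^{\rm l}$ is invertible, then $(F,\delta)$ is quasi-isomorphic to the complex $F^{\rm c}$ with differential
\begin{equation}\label{eq:min}
\delta^{\min}=\delta^{\rm cc}-\delta^{\rm cu}(\delta^{\rm lu})^{-1}\delta^{\rm lc}.
\end{equation}
\end{lemma}
\begin{proof}
The hypothesis gives $F_k=F_k^{\rm u}\oplus\delta(F_{k+1}^{\rm u})\oplus F_k^{\rm c}$, and shows that the subcomplex $F^{\rm u}\oplus\delta(F^{\rm u})$ is exact. Modulo this subcomplex, each $v\in F^{\rm l}$ equals $-\delta^{\rm cu}(\delta^{\rm lu})^{-1}v$. Hence the quotient is $(F^{\rm c},\delta^{\min})$.
\end{proof}

Write $\delta_1^{\rm lu}=A+B$, where $A$ is constant and $B$ has entries in $\mfm$. The matrix $A$ is invertible by \eqref{eq:split}. The map $A^{-1}B$ is nilpotent, since it is homogeneous of degree zero and has entries in $\mfm$. So $\delta_1^{\rm lu}$ has as its inverse the finite sum
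\begin{equation}\label{eq:inverse}
(\delta_1^{\rm lu})^{-1}=\sum_{j\ge0}(-A^{-1}B)^jA^{-1}.
\end{equation}

\begin{theorem}\label{thm:IG}
For every pivot system, $(F^{\rm c},\delta_1^{\min})$ is a minimal free resolution of $R/I_G$.
\end{theorem}

The proof is completed in Section~\ref{sec:exact}.

\begin{example}\label{ex:IG}
For the digraph of Example~\ref{ex:run}, with bases in the order listed there, the maps of $\mcF_1(G)$ are
\[
\begin{pmatrix}x_1^2-x_2^2&\ x_2^3-x_1x_3^2&\ x_1x_2-x_3^2\end{pmatrix}
\qquad\text{and}\qquad
\begin{pmatrix}x_2&x_3^2\\1&x_1\\-x_1&-x_2^2\end{pmatrix}.
\]
The complex $\Gamma_G(3|2|1)$ is a point, given by the arc $1\to3$. Pivoting on the entry $1$ leaves the Koszul complex on $x_1^2-x_2^2$ and $x_1x_2-x_3^2$, with Betti numbers $1,2,1$. \qed
\end{example}

\begin{example}\label{ex:cycle}
Let $G$ be a directed cycle $Z$ on $n\ge3$ vertices. Besides the partition with one block, $\mcS(G)$ has one element for each value $u=\up(Z)\in[n-1]$, and its blocks are singletons. Its complex consists of all sets of fewer than $u$ arcs, and so has reduced homology of rank $\binom{n-1}{u-1}$ in dimension $u-2$. This gives $\beta_k(R/I_G)=\binom{n-1}{k}$. \qed
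\end{example}

\section{Minimal free resolution of $M_G$}\label{sec:MG}

By Lemma~\ref{lem:cells}, the classes $[\sigma_\mcC]$, for all $n$-acyclic partitions $\mcC$ with $k+1$ blocks, form a basis of $F_k$. A facet of $\sigma_\mcC$ with the origin in its closure is again of the form $\sigma_{\mcC'}$. We define $\mcF_0(G)$ to have the same modules as $\mcF_1(G)$, and the maps
\[
\delta_0[\sigma_\mcC]=\sum_{\substack{\tau\text{ facet of }\sigma_\mcC\\0\in\overline\tau}}\sign(\sigma_\mcC,\tau)\,\bfx^{D(\sigma_\mcC)-D(\tau)}\,[\tau].
\]
It is graded by $\bbN^n$, with $[\sigma_\mcC]$ in degree $D(\sigma_\mcC)$. Proposition~\ref{prop:exact0} will show that it resolves $R/M_G$. We compare it with $\mcF_1(G)$ under the hypothesis
\begin{equation}\tag{$*$}\label{eq:star}
\text{every chordless path of $\uG$ starting at $n$ is a directed path of $G$.}
\end{equation}
The digraph $G^+$ always satisfies \eqref{eq:star}, because its chordless paths from $n$ have at most one edge.

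\begin{lemma}\label{lem:compare}
If \eqref{eq:star} holds, then $\delta_0\equiv\delta_1\pmod{\mfm}$.
\end{lemma}
\begin{proof}
Let $\tau$ be a facet of $\sigma_\mcC$ with $0\notin\overline\tau$. By \eqref{eq:mono}, we must show that $c(\tau)\ne c(\sigma_\mcC)$. Take $p\in\tau$. Then $p_U-p_W=1$ for some blocks $U\succ W$ of $\mcC$. Since $\tau$ has only one block fewer than $\sigma_\mcC$, no other pair of neighboring blocks has an integral difference at $p$.

Put $T=\{i:p_i\le p_W\}$. Every block has a $\succ$-path to the block of $n$, and $p$ weakly decreases along it. So $T$ is connected, contains $n$ and $W$, and is disjoint from $U$. A shortest path from $n$ to $U$ inside $T\cup U$ is chordless. By \eqref{eq:star}, its last step is an arc $w\to u$ with $w\in T$ and $u\in U$. We have $p_u-p_w\ge1$, whence $w\in W$. Therefore $c_{wu}(\tau)=-1$, while $c_{wu}(\sigma_\mcC)=0$.
\end{proof}

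Under \eqref{eq:star}, the map $\delta_0^{\rm lu}$ is thus invertible as in \eqref{eq:inverse}, and \eqref{eq:min} defines $\delta_0^{\min}$.

\begin{theorem}\label{thm:MG}
If $G$ satisfies \eqref{eq:star}, then for every pivot system, $(F^{\rm c},\delta_0^{\min})$ is a minimal free resolution of $R/M_G$. For arbitrary $G$, this construction applied to $G^+$ gives a minimal free resolution of $R/M_G$.
\end{theorem}

\begin{example}\label{ex:MG}
For the digraph of Example~\ref{ex:run}, the maps of $\mcF_0(G)$ are
\[
\begin{pmatrix}x_1^2&x_2^3&x_1x_2\end{pmatrix}
\qquad\text{and}\qquad
\begin{pmatrix}x_2&0\\0&x_1\\-x_1&-x_2^2\end{pmatrix}.
\]
The Betti numbers of $R/M_G$ are $1,3,2$, which differ from those of $R/I_G$. Here \eqref{eq:star} fails for the one-edge path from $3$ to $1$. \qed
\end{example}

\section{Exactness of $\mcF_1(G)$ and $\mcF_0(G)$}\label{sec:exact}

Following Bayer and Sturmfels \cite{BS}, we identify each graded piece with the chain complex of a space. For $\mcF_1(G)$, this space is tropically convex in the sense of \cite{DeS}.

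\begin{proposition}\label{prop:exact1}
$\mcF_1(G)$ is a free resolution of $R/I_G$.
\end{proposition}
\begin{proof}
Fix $b\in\bbZ^n$. By \eqref{eq:mono}, the set $X_{\le b}=\{p\in X:D(p)\le b\}$ is a subcomplex of $X$. The part of $\mcF_1(G)$ in degree $b+L$ has as a basis the elements $\bfx^u[\sigma]$ with $u+D(\sigma)\in b+L$. Since $\Lambda$ maps the translation group isomorphically onto $L$, each such element determines a unique representative $\sigma$ with $u+D(\sigma)=b$. This identifies the graded piece with the cellular chain complex of $X_{\le b}$.

Suppose that $p,q\in\bbR^n$ satisfy $D(p)\le b$ and $D(q)\le b$, and let $v$ be their coordinatewise maximum. If $v_i=p_i$, then $v_i-v_j\le p_i-p_j$ for all $j$, so $D(v)_i\le b_i$. The same holds if $v_i=q_i$. Thus $D(v)\le b$. Moreover, $D$ is unchanged when a constant is added to all coordinates. Hence, for a fixed $q\in X_{\le b}$, the formula
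\[
H_t(p)_i=\log\max\{(1-t)e^{p_i},\,te^{q_i}\}-\log\max\{1-t,\,t\},\qquad0\le t\le1,
\]
defines a contraction of $X_{\le b}$ to $q$. So $X_{\le b}$ is empty or contractible, and $\mcF_1(G)$ has no homology in positive degrees.

The vertices of $X_{\le b}$ correspond to the monomials of degree $b+L$. As $X_{\le b}$ is connected or empty, the image of $F_1$ in this degree is spanned by all differences of these monomials. Hence the image of $F_1$ is $I_G$.
\end{proof}

For $\mcF_0(G)$, we check that the star-convexity argument of \cite{DS} does not require symmetric weights.

\begin{proposition}\label{prop:exact0}
$\mcF_0(G)$ is a free resolution of $R/M_G$.
\end{proposition}
\begin{proof}
Intersecting the cones $\bbR_{>0}\sigma_\mcC$ with the hyperplane $\sum_ip_i=1$ gives a polytopal complex $\mcB$. The partition with one block corresponds to its empty face. A point $p\ge0$ with $p_n=0$ and $\sum_ip_i=1$ determines an acyclically oriented partition, whose blocks are the components of the level sets of $p$. A sink at level $\lambda$ is a component of $\{i:p_i\le\lambda\}$, and every component of this set contains a sink. Hence $p\in\mcB$ if and only if the sets $\{i:p_i\le\lambda\}$, for $\lambda\ge0$, are all connected. The degree attached to the cell of $p$ is the vector $D'(p)$ with
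\[
D'(p)_i=\sum_{j:\,p_j<p_i}a_{ij}.
\]
For $b\in\bbN^n$, the part of $\mcF_0(G)$ in degree $b$ is the augmented chain complex of $\mcB_{\le b}=\{p\in\mcB:D'(p)\le b\}$, shifted by one.

Call a nonempty set $S\subseteq[n-1]$ \emph{legal} if $\bfx^{S\to\overline S}$ divides $\bfx^b$. The support of any point of $\mcB_{\le b}$ is legal. If $\bfx^b\notin M_G$, then $\mcB_{\le b}$ is therefore empty, and the graded piece is $\bbK$ in homological degree zero.

Now let $\bfx^b\in M_G$. A union of legal sets is legal, so there is a largest legal set $S$. Its complement is connected, since adding to $S$ a component of $[n]\setminus S$ that misses $n$ would give a larger legal set. Thus the point $q$ equal to $1/|S|$ on $S$ and to zero elsewhere lies in $\mcB_{\le b}$. Let $p\in\mcB_{\le b}$, with support $T\subseteq S$, and let $p'=(1-t)p+tq$ with $0<t<1$. The sublevel sets of $p'$ are those of $p$ together with $[n]\setminus S$, so $p'\in\mcB$. Also $D'(p')_i=D'(p)_i$ for $i\in T$, and $D'(p')_i=D'(q)_i$ for $i\notin T$. Hence $\mcB_{\le b}$ is star-shaped about $q$, and the graded piece is exact.
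\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main}, \ref{thm:IG}, and~\ref{thm:MG}]
By Proposition~\ref{prop:exact1}, the homology of \eqref{eq:split} is $\operatorname{Tor}^R(R/I_G,\bbK)$. Proposition~\ref{prop:homology} now gives the formula for $\beta_k(R/I_G)$. Under \eqref{eq:star}, Proposition~\ref{prop:exact0} and Lemma~\ref{lem:compare} show that the same complex computes $\operatorname{Tor}^R(R/M_G,\bbK)$, so the Betti numbers agree. Applying this to $G^+$ gives $\beta_k(R/M_G)=\beta_k(R/I_{G^+})$ for every $G$.

By Lemma~\ref{lem:cancel}, the complexes in Theorems~\ref{thm:IG} and~\ref{thm:MG} are graded free resolutions. By the second condition on a pivot system, their ranks are the Betti numbers. Hence they are minimal.
\end{proof}

\section{Combinatorial resolutions for nested digraphs}\label{sec:nested}

We prove Theorem~\ref{thm:nested} by listing the cells of each stratum and matching them in pairs.

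\begin{lemma}\label{lem:closed}
If $G$ is nested and $\Pi$ has connected blocks, then $G_\Pi$ is nested. If $G-n$ is nested, then $G^+$ is nested.
\end{lemma}
\begin{proof}
Let $U\to W$ be a one-way arc of $G_\Pi$, and let $u\in U$ have a neighbor in $W$. For every neighbor $w\in W$ of $u$, there is a one-way arc $u\to w$, so $N[w]\subseteq N[u]$. Since $W$ is connected, this inclusion propagates to every $w\in W$. Hence $N[W]\subseteq N[U]$. For the second statement, note that in $G^+$ the vertex $n$ is a neighbor of every other vertex, and that no one-way arc ends at $n$.
\end{proof}

\subsection{The Cells of a Stratum}

Let $G$ be nested and fix $\mcC\in\mcS(G)$. Arcs and neighbors now refer to $G_\Pi$. Number the blocks $U_1,\dots,U_m$ so that $U_b\succ U_a$ implies $b>a$, and read indices modulo $m$. The point $p^0$ with value $(a-1)/m$ on $U_a$, for $1\le a\le m$, lies in $\sigma_\mcC$. We use it to place the blocks on the circle $\bbR/\bbZ$. Let $[U,W]$ be the closed segment of the circle that runs upwards from $U$ to $W$. If $U$ and $W$ are neighbors, its length is $s_{UW}(p^0)$. If $U,V,W$ are pairwise neighbors and $V\in[U,W]$, then
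\begin{equation}\label{eq:add}
s_{UW}=s_{UV}+s_{VW},
\end{equation}
because the difference of the two sides is constant and vanishes at $p^0$.

\begin{definition}{\rm({\bf Links and Obstructions})}
A \textbf{link} is a one-way arc $U\to W$ such that no neighbor of $W$ lies in the interior of $[U,W]$. An \textbf{obstruction} is the set of links of a directed path of links from a block $U$ to a block $W$ such that $W\to U$ is an arc. Let $E$ be the set of links, and let $\mcY$ be the family of subsets of $E$ that meet every obstruction.
\end{definition}

\begin{lemma}\label{lem:links}
Either $E$ is a forest of rooted trees, directed away from their roots, or $\overline{G_\Pi}$ is complete and $E$ consists of the $m$ arcs $U_a\to U_{a+1}$.
\end{lemma}
\begin{proof}
At most one link ends at each block, so $E$ is such a forest unless it contains a directed cycle. By nestedness, all blocks on that cycle have the same closed neighborhood $N$. The predecessor of a block on the cycle is its predecessor in the circular order on $N$. So the cycle passes through all of $N$ in circular order. Then $N$ is a complete connected component of $\overline{G_\Pi}$, and hence contains every block.
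\end{proof}

\begin{proposition}\label{prop:faces}
Sending a cell to its set $Y$ of non-tight links is an isomorphism from the poset of cells of $P(\mcC)$ to $(\mcY,\subseteq)$. The cell of $Y$ has dimension $m-1-|E\setminus Y|$.
\end{proposition}
\begin{proof}
By \eqref{eq:P}, the stratum is defined by $s_{UW}\ge0$ for all ordered pairs of neighbors, with strict inequality when $W\to U$ is an arc.

Consider a path of links $U=W_0\to\dots\to W_r=W$. The sets $N[W_i]$ decrease, so the $W_i$ are pairwise neighbors, and no element of $N[W]$ is interior to any $[W_{i-1},W_i]$. In particular, the concatenation of these segments reaches $W$ only at its end. It therefore equals $[U,W]$, and it contains no neighbor of $W$ other than the $W_i$. By \eqref{eq:add}, $s_{UW}$ is the sum of the slacks of the links on the path.

We claim that, for $p\in P(\mcC)$ and neighbors $U,W$, we have $s_{UW}(p)=0$ if and only if there is a path of tight links from $U$ to $W$. Sufficiency was just shown. For necessity we use induction on the length of $[U,W]$. If $s_{UW}(p)=0$, then $U\to W$ is a one-way arc. If it is not a link, some neighbor $V$ of $W$ is interior to $[U,W]$. By nestedness, $V$ is a neighbor of $U$. Now \eqref{eq:add} gives $s_{UV}(p)=s_{VW}(p)=0$, and induction applies.

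A face of $\overline{\sigma_\mcC}$ is determined by the slacks that vanish on it. The claim thus shows that our map is an order embedding. It also shows that no obstruction is entirely tight, so the image lies in $\mcY$.

For surjectivity, let $Y\in\mcY$ and $F=E\setminus Y$. A cycle of links contains an obstruction, so $F$ is a forest. For each block $W$, take the maximal path in $F$ that ends at $W$. Let $J_W$ be the segment that this path traces, possibly a single point, and let $\ell_W$ be its length. Define $p_W=p^0_W-\ell_W$, and add a constant to make $p_n=0$.

Let $U$ and $W$ be neighbors. If $U$ lies on the path of $W$, then $\ell_W-\ell_U=s_{UW}(p^0)$, so $s_{UW}(p)=0$ and $s_{WU}(p)=1$. In this case $W\to U$ is not an arc, as $F$ contains no obstruction. If neither block lies on the path of the other, then $U\notin J_W$ and $W\notin J_U$. When two segments of a circle meet, one contains the upper endpoint of the other, so $J_U\cap J_W=\emptyset$. Thus $U$ and $W$ never collide on the circle as they slide down $J_U$ and $J_W$, and $0<s_{UW}(p)<1$.

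This proves that $p\in P(\mcC)$. Since at most one link ends at each block, the tight links at $p$ are exactly those of $F$. The blocks of the cell of $p$ correspond to the $m-|F|$ components of $F$, which gives the dimension.
\end{proof}

\subsection{The Matching}

We consider matchings on a finite family of sets in which matched sets differ by one element. Such a matching is \emph{acyclic} if no directed cycle arises when the matched inclusions are directed upwards and all other one-element inclusions downwards. We use two standard facts \cite[Lemmas 4.1 and 4.2]{Jo}.
\begin{enumerate}
\item[(M1)] Fix an element $e$, and match $Y\setminus\{e\}$ with $Y\cup\{e\}$ whenever both belong to the family. Together with any acyclic matching of the remaining sets, this is an acyclic matching.
\item[(M2)] A union of acyclic matchings on the fibers of an order preserving map to a poset is acyclic.
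\end{enumerate}

Suppose that $E$ is any forest directed away from its roots, in which certain nonempty directed paths are called obstructions. Let $\mcY$ again be the family of subsets of $E$ that meet them all. An arc is \emph{behind} $e$ if it lies on the path from the root to the tail of $e$. Order $E$ so that each arc comes before all arcs behind it. The \textbf{scan} goes through the arcs in this order, and treats each arc $e$ that has not yet been discarded as follows.
\begin{quote}
Among the obstructions that contain $e$ and no previously kept arc, choose one with the fewest arcs behind $e$. \emph{Discard} its arcs behind $e$, and \emph{keep} $e$. If there is no such obstruction, the scan \emph{fails}.
\end{quote}
The scan \emph{succeeds} if it reaches the end and every obstruction contains a kept arc. On a path, this is the recursion behind Anick's chains \cite{An}. For related complexes that are contractible or homotopy spheres, see \cite{EH}.

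\begin{lemma}\label{lem:scan}
The family $\mcY$ has an acyclic matching whose only unmatched set is the set of kept arcs if the scan succeeds, and which has no unmatched set otherwise.
\end{lemma}
\begin{proof}
Apply (M1) to each arc that the scan treats, in turn. We show by induction that, when the kept and discarded sets are $K$ and $\Delta$, the sets still unmatched are the $Y\in\mcY$ with $K\subseteq Y$ and $Y\cap\Delta=\emptyset$.

Let $e$ be the next arc treated. Such a set $Y$ remains unmatched exactly when $O\cap Y=\{e\}$ for some obstruction $O$. This $O$ must contain $e$ and avoid $K$, so nothing remains if the scan fails at $e$. Let $O$ be any obstruction that contains $e$ and avoids $K$. Its arcs beyond $e$ come before $e$ in the order, so they lie in $\Delta$. Hence $O\cap Y=\{e\}$ if and only if $Y$ contains $e$ and avoids the part of $O$ behind $e$. As $O$ varies, these parts are totally ordered by inclusion, so it suffices to test the smallest one. This completes the induction. At the end $K\cup\Delta=E$, and the only possible unmatched set is $K$.
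\end{proof}

In the second case of Lemma~\ref{lem:links}, define $f:\bbZ\to\bbZ$ by
\[
f(x)=\min\{b:\ U_b\to U_a\text{ is an arc for some $a$ with }x<a<b\}.
\]
This map is weakly increasing and satisfies $f(x+m)=f(x)+m$. Since $U_{x+m}\to U_{x+1}$ is a link, we have $x<f(x)\le x+m$. Let $\nu$ be the number of periodic points of $f$ on $\bbZ/m$, and let $T_\infty\subseteq\bbZ$ be their preimage. Then $f$ restricts to an increasing bijection of $T_\infty$. It therefore moves each element of $T_\infty$ forward by the same number $h$ of places, and $1\le h\le\nu$.

\begin{definition}{\rm({\bf Weight of a Partition})}\label{def:weight}
If the links of $\mcC$ form a forest, put $w_G(\mcC)=t^{m-1-d}$ if the scan succeeds with $d$ discarded links, and $w_G(\mcC)=0$ otherwise. If the links form a cycle, put
\[
w_G(\mcC)=\begin{cases}(h-1)\,t^{2\nu/h-1}&\text{if $h$ divides $\nu$,}\\ t^{2\lfloor\nu/h\rfloor}&\text{otherwise.}\end{cases}
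\]
\end{definition}

The map $f$ is analogous to the resolution quiver of a Nakayama algebra, which Hanson and Igusa \cite{HI} related to a similar complex of circular intervals. We give a direct argument, since we need a matching.

\begin{proposition}\label{prop:matching}
The cells of $P(\mcC)$ have an acyclic matching for which the sum of $t^{\dim\tau}$ over the unmatched cells $\tau$ is $w_G(\mcC)$.
\end{proposition}
\begin{proof}
For a forest, combine Proposition~\ref{prop:faces} with Lemma~\ref{lem:scan}. Suppose that the links form a cycle. Identify the link $U_y\to U_{y+1}$ with $y\in\bbZ/m$, and sets of links with $m$-periodic subsets of $\bbZ$. The obstructions are the integer intervals $[a,b-1]$ such that $a<b<a+m$ and $U_b\to U_a$ is an arc. Thus $Y\in\mcY$ if and only if $Y$ meets every open interval $(x,f(x))$. As $f$ is weakly increasing, this says that $Y\ne\emptyset$ and that consecutive elements $y<y'$ of $Y$ satisfy $y'<f(y)$. If $Y$ has $r$ elements in each period, its cell has dimension $r-1$.

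\emph{Reduction to $T_\infty$.} For a nonempty periodic set $T$ with $f(T)\subseteq T$, let $\mcY(T)$ consist of the members of $\mcY$ contained in $T$. Suppose that $y\in T\setminus f(T)$, and let $y^-$ be the predecessor of $y$ in $T$. Then $y^-\not\equiv y\pmod m$, since $T$ contains more than one residue class. Let $Y\in\mcY(T)$ contain both $y$ and $y^-$, and let $x$ be the predecessor of $y^-$ in $Y$. We have $y^-<f(x)$ and $f(x)\in T\setminus\{y\}$, so $y<f(x)$. Hence deleting the class of $y^-$ from $Y$ gives a member of $\mcY(T)$.

It follows that the members of $\mcY(T)$ containing $y$ are perfectly matched by toggling the class of $y^-$. The other members form $\mcY(T')$, where $T'=T\setminus(y+m\bbZ)$, and $f(T')\subseteq T'$. We start with $T=\bbZ$ and repeat this step until $f(T)=T$, that is, until $T=T_\infty$. By (M1) and (M2), it remains to match $\mcY(T_\infty)$.

\emph{Matching on $T_\infty$.} Renumber $T_\infty$ by $\bbZ$ in increasing order. Our family now consists of the nonempty $\nu$-periodic sets whose consecutive elements differ by less than $h$. It is empty if $h=1$, as required, so let $h\ge2$. Send $Y$ to its largest element $x\le0$. This is an order preserving map to $\{2-h,\dots,0\}$, so by (M2) we may treat each fiber separately.

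The fiber over $x$ is identified with the family of subsets of $[1,x+\nu-1]$ that meet $[1,x+h-1]$ and every interval of $h-1$ integers contained in $[1,x+\nu-1]$. Apply Lemma~\ref{lem:scan} to this path, scanning in increasing order. Define $y_0=x$, $y_1=1$, and $y_{i+2}=y_i+h$. This sequence increases in steps smaller than $h$. The scan treats $y_1,y_2,\dots$ in turn. At $y_i$ it chooses an obstruction with last element $y_{i+1}-1$ if $y_{i+1}\le x+\nu$, and it fails otherwise. It therefore succeeds exactly when $y_r=x+\nu$ for some $r$, and the unmatched set then has $r$ elements in each period.

Finally, $y_{2j}=x+\nu$ means that $\nu=jh$, while $y_{2j+1}=x+\nu$ means that $\nu=jh+(1-x)$, where $1\le1-x\le h-1$. If $h$ divides $\nu$, all $h-1$ fibers contribute, with $r=2\nu/h$. Otherwise exactly one fiber contributes, with $r=2\lfloor\nu/h\rfloor+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nested}]
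Let $G$ be nested. In each matched pair of Proposition~\ref{prop:matching}, declare the larger cell upper and the smaller cell lower. Declare the unmatched cells critical. By acyclicity, the matrix $\partial^{\rm lu}$ of each stratum is triangular for a suitable order of the pairs, with diagonal entries $\pm1$. The critical cells of a stratum all have the same dimension, so Lemma~\ref{lem:cancel} shows that they count its homology. We have thus found one pivot system that is valid over every field, and Theorem~\ref{thm:IG} gives (1). The matrix $A$ in \eqref{eq:inverse} is invertible over $\bbZ$, so \eqref{eq:min} has integer coefficients independent of $\bbK$. For (2), apply the same argument and Theorem~\ref{thm:MG} to $G^+$, which is nested by Lemma~\ref{lem:closed}.
\end{proof}

\begin{example}
Let $G$ be the tournament on $\bbZ/5$ with arcs $i\to i+1$ and $i\to i+2$, and with arbitrary weights. The strong partitions with one, two, and three blocks have total weights $1$, $5t$, and $5t^2$, and none has four blocks. There are $24$ with five blocks. Two of them have a cycle of links, with $(\nu,h)=(5,4)$ and $(5,3)$, and so have weight $t^2$. The other $22$ have total weight $5t^2+10t^3+2t^4$. The Betti numbers of $R/I_G$ are therefore $1,5,12,10,2$. For comparison, the resolution of \cite{OP} has ranks $1,15,50,60,24$. \qed
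\end{example}

\section{Universality of $M_G$}\label{sec:univ}

Let $J\subset Q=\bbK[x_1,\dots,x_m]$ be generated by the monomials $\bfx^{T_j}=\prod_{i\in T_j}x_i$, for nonempty sets $T_1,\dots,T_r\subseteq[m]$. We encode the incidences between variables and generators in a digraph. Dalili and Kummini \cite{DK} used bipartite graphs in a similar spirit to study edge ideals.

\begin{definition}{\rm({\bf Digraph of a Monomial Ideal})}
The digraph $G_J$ has vertices $1,\dots,m$, further vertices $v_1,\dots,v_r$ and $z$, and the last vertex $n=m+r+2$. Its arcs, all of weight one, are
\[
i\to n\ \text{ and }\ i\to z\quad(i\in[m]),\qquad z\to v_j\quad(j\in[r]),\qquad v_j\to i\quad(i\in T_j),
\]
together with an arc from $n$ to every other vertex.
\end{definition}

This digraph is strongly connected, and $G_J^+=G_J$.

\begin{proposition}\label{prop:univ}
In an $\bbN^n$-graded minimal free resolution of the ideal $M_{G_J}$, select the basis elements whose multidegree is that of $\bfx^Tx_z^r$ for some $T\subseteq[m]$. The submatrices of the differentials on these elements form a minimal free resolution of $Q/J$ over $Q$.
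\end{proposition}
\begin{proof}
Put $\bfx^b=x_1\cdots x_mx_z^r$, and let $M'$ be generated by the monomials of $M_{G_J}$ that divide $\bfx^b$. By the restriction lemma of Gasharov, Hibi, and Peeva \cite{GHP}, the basis elements of multidegree at most $b$ span a minimal free resolution of $M'$. Its matrices involve only $x_1,\dots,x_m$ and $x_z$, so we regard it and $M'$ as defined over $Q[x_z]$.

In $\bfx^{S\to\overline S}$, a vertex $v_j\in S$ has exponent $|T_j\setminus S|$. A vertex $i\in S\cap[m]$ has exponent one if $z\in S$, and exponent two otherwise. So for nonempty $S$, this monomial divides $\bfx^b$ if and only if $z\in S$ and $T_j\subseteq S$ for every $v_j\in S$. The exponent of $x_z$ is then the number of $v_j$ outside $S$. Consequently,
\[
M'=\langle\bfx^Tx_z^{\rho(T)}:T\subseteq[m]\rangle,\qquad\text{where }\rho(T)=|\{j:T_j\not\subseteq T\}|.
\]
For $u\in\bbN^m$, it follows that $\bfx^ux_z^k\in M'$ if and only if $k\ge\rho(\supp u)$. The parts of $M'$ of degrees $r$ and $r-1$ in $x_z$ are therefore $Qx_z^r$ and $Jx_z^{r-1}$. Hence the part of $M'/x_zM'$ of degree $r$ in $x_z$ is $Q/J$.

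Since $x_z$ is a nonzerodivisor on $M'$, setting $x_z=0$ in the resolution of $M'$ gives a minimal free resolution of $M'/x_zM'$ over $Q$. This resolution is the direct sum of its parts of fixed degree in $x_z$, and the part of degree $r$ is the complex in the statement.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:univ}]
The first assertion is Proposition~\ref{prop:univ}. For the second, let $J$ be the Stanley--Reisner ideal of a simplicial complex with $\ell$-torsion in its integral homology. By Hochster's formula, some multigraded Betti number of $Q/J$ is larger in characteristic $\ell$ than in characteristic zero. By Proposition~\ref{prop:univ}, the same holds for $M_{G_J}$. No multigraded Betti number is smaller in characteristic $\ell$, because $\mcF_0(G_J)$ is defined over $\bbZ$. So the total Betti numbers differ.

For each arc of $G_J$, choose a directed cycle through it. Give every arc a new weight, equal to the number of chosen cycles that use it, counted with multiplicity. The resulting digraph $G$ is Eulerian, has the same arcs as $G_J$, and satisfies $G^+=G$. By Theorem~\ref{thm:main}, both $M_G$ and $I_G$ have the same Betti numbers as $M_{G_J}$ over every field.
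\end{proof}

\section{Conclusion}

The count of acyclic partitions in \cite{MSW} extends to all strongly connected digraphs, once each strong partition is weighted by the homology of $\Gamma_G(\mcC)$. For nested digraphs, the Betti numbers and the differentials are combinatorial. For general digraphs, our differentials require a pivot system, found by linear algebra over $\bbK$, and Theorem~\ref{thm:univ} shows that a dependence on $\bbK$ is unavoidable.

We leave two questions open. First, condition \eqref{eq:star} is sufficient for $M_G$ and $I_G$ to have equal Betti numbers, but it is not necessary: it fails in Example~\ref{ex:cycle}, where $M_G$ is generated by powers of $x_1,\dots,x_{n-1}$. We do not know a combinatorial characterization of equality. Second, we have not treated the row lattice of a non-Eulerian digraph. By \cite{PPW}, such lattices include all full rank sublattices of the root lattice.

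\end{document}
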